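\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Exa}{Example}
\newtheorem{Rem}{Remark}
\newtheorem{assump}{Assumption}

\def\E{\mathbb{E}}
\def\I{\mathbb{I}}
\def\gA{\mathcal{A}}
\def\gC{\mathcal{C}}
\def\gD{\mathcal{D}}
\def\gF{\mathcal{F}}
\def\gG{\mathcal{G}}
\def\gH{\mathcal{H}}
\def\gI{\mathcal{I}}
\def\gK{\mathcal{K}}
\def\gL{\mathcal{L}}
\def\gM{\mathcal{M}}
\def\gN{\mathcal{N}}
\def\gO{\mathcal{O}}
\def\gR{\mathcal{R}}
\def\gU{\mathcal{U}}
\def\gX{\mathcal{X}}
\def\FDR{\operatorname{FDR}}
\def\FDP{\operatorname{FDP}}
\def\Pow{\operatorname{Power}}

\title{\Large The Price of Full Data Efficiency in\\ Conformalized Multiple Testing}
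\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the same null observations train an arbitrary novelty detector and calibrate it, with finite-sample control of the false discovery rate (FDR) and no loss of power? We determine when this is possible and how many model fits it takes. Our starting point is a sharp inequality: for every learner, independent random hold-out sets can be pooled into one calibration set, with no stability assumption and no factor of two. Now let $\alpha$ be the FDR level and $\pi\le\alpha$ the non-null proportion. Suppose that the null sample is large enough to calibrate a known score, and that a detector using all but $h$ of the null labels has miss rate $\delta$ and few false alarms. In the worst case over models, the best power of a distribution-free procedure is of order $\min\{1,\alpha(1+\pi h)/\delta\}$. Thus validity needs no extra null data when $\delta\ll\alpha$. When $\delta\gg\alpha$, every method that reuses the data, full permutation included, can lose all its power. We also show that order $1/\{\alpha(1+\pi h)\}$ fits are necessary and sufficient. One procedure attains both limits.
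\end{abstract}

\section{Introduction}\label{sec:intro}

Conformalized multiple testing turns the output of a learning algorithm into a list of discoveries with a distribution-free error guarantee. It is used for outlier detection \citep{bates} and candidate screening \citep{jin}. In such tasks verified null observations are often scarce, and they are needed twice, once to learn and once to calibrate.

We observe labelled nulls $\gD_0=(X_i:i\in\gL_0)$ with $|\gL_0|=n$, an optional set $\gD_1$ of labelled non-nulls, and test data $\gD_u=(X_j:j\in\gU)$ with $|\gU|=m$. The covariates lie in a space $\gX$. Each test point has a hidden label $Y_j$, and we test
\[
H_{0,j}:Y_j=0\quad\text{vs.}\quad H_{1,j}:Y_j=1 .
\]
Let $\gH_0$ and $\gH_1$ index the null and non-null test points. For a rejection set $\gR\subseteq\gU$, put
\[
\FDP=\frac{|\gR\cap\gH_0|}{1\vee|\gR|},\qquad \FDR=\E[\FDP],\qquad
\Pow=\E\left[\frac{|\gR\cap\gH_1|}{1\vee|\gH_1|}\right].
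\]
We require $\FDR\le\alpha$ for a given $\alpha\in(0,1)$, whatever the distribution.

Split methods \citep{bates,marandon} keep $h$ null labels from the learner and apply the BH procedure \citep{bh} to conformal p-values. These p-values are at least $1/(h+1)$. Finding a fraction $\pi$ of the test points therefore takes about $1/(\alpha\pi)$ nulls on top of those used for learning. Full conformal methods \citep{lee} and the ECOT framework of \citet{huo} aim to remove this cost. ECOT is valid for any score, but in general it takes about $m(n+1)!$ fits. Its fast versions change the learner, by training it symmetrically on data in which test points, non-nulls among them, are pooled with the labelled nulls.

Neither version is guaranteed to keep the power of the original learner. This leaves open the question behind these methods: does an arbitrary detector need extra null data in order to become distribution-free? And when it does not, how much computation is required?

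\subsection{Preview of contributions}

Our method is simple. Run the detector $B$ times, each time hiding a small random set of labelled nulls among the test points. Let $\gI$ be the test points flagged in every run, and let $N$ count the hidden nulls flagged in some run. Report $\gI$ if
\begin{equation}\label{eq:check}
\frac{m}{\kappa}\cdot\frac{1+N}{|\gI|}\le\alpha ,
\end{equation}
where $\kappa$, defined in \eqref{eq:kappa}, is essentially the number of nulls that were ever hidden. Each of these nulls may have been used for training in all the other runs. We obtain the following results.

\begin{itemize}
\item[(i)] \textbf{Exact pooling of hold-out sets.} The rule \eqref{eq:check} controls the FDR in finite samples for every detector, every hold-out size and every $B$ (Theorem~\ref{thm:valid} and Corollary~\ref{cor:det}). For consistent learners it recovers the discoveries of an oracle that knows the score and calibrates on the whole null sample (Theorems~\ref{thm:oracle} and~\ref{thm:power}).

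\item[(ii)] \textbf{The price in null data.} Suppose a detector has miss rate $\delta$ and few false alarms while leaving $h$ null labels unused. The best distribution-free power, in the worst case over all models with such a detector, is of order
\[
\min\left\{1,\ \frac{\alpha(1+\pi h)}{\delta}\right\}
\]
(Theorem~\ref{thm:law}). No extra nulls are needed if $\delta\ll\alpha$. If $\delta\gg\alpha$, order $\delta/(\alpha\pi)$ of them are necessary and sufficient, which is a fraction $\delta$ of what splitting uses. The necessity holds for all procedures, with unlimited computation.

\item[(iii)] \textbf{The price in model fits.} Order $1/\{\alpha(1+\pi h)\}$ runs suffice, and no black-box procedure can use fewer (Theorem~\ref{thm:calls}). With no splitting at all the answer is of order $1/\alpha$, independently of $n$ and $m$. This addresses the acceleration problem posed by \citet{huo} and the trade-off between computation and power raised by \citet{lee}.
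\end{itemize}

\subsection{Related work}

Cross-conformal prediction \citep{vovk15} and the jackknife+ \citep{barber} reuse data at the cost of a factor of two in the error guarantee, as does the tournament correction of \citet{bzb}. The closest precursors of our unanimity rule are the jackknife-minmax \citep{barber} and its bootstrap version \citep{kim}. They avoid the factor of two for one test point, using a leave-one-out predictor for every observation. Cross-fitted and bootstrapped conformal p-values are used in novelty detection without a finite-sample FDR guarantee \citep{hkp}. Averaging e-values over splits is valid \citep{vovke,bashari}, but an average cannot exceed the largest value available from one split. Our e-values can be about $B$ times as large.

For a fixed score, \citet{mary} identified the calibration size needed by conformal BH and proved an impossibility result for general procedures; see also \citet{choi}. Our lower bounds hold however far $n$ exceeds that size, because they come from the reuse of training data. \citet{tbr} study universality and optimality for a single prediction, and \citet{kb} give black-box lower bounds for testing stability.

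Two tools in our proofs come from other fields. The majorization step in Lemma~\ref{lem:unan} is the feasibility condition for reduced-form auctions \citep{border,hart}. Shared exponential clocks are a standard coupling \citep{moulton,angel}.

\subsection{Organisation of the paper}

Section~\ref{sec:frame} presents the framework and two special cases. Section~\ref{sec:power} gives its power guarantees. Section~\ref{sec:limits} determines the limits for all procedures, and Section~\ref{sec:conc} concludes. Proofs are in Appendix~\ref{sec:proofs}.

\section{A unanimous framework for conformalized multiple testing}\label{sec:frame}

Fix a hold-out size $1\le\ell\le n$ and a number of runs $B\ge1$. Draw $\gC_1,\dots,\gC_B$ uniformly among the $\ell$-subsets of $\gL_0$, independently of each other and of the data. Put $\gC=\bigcup_b\gC_b$ and
\begin{equation}\label{eq:kappa}
\kappa=\left(\E\frac1{1+|\gC|}\right)^{-1}.
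\end{equation}
Lemma~\ref{lem:unan} gives a closed form for $\kappa$ and shows that
\begin{equation}\label{eq:kappalb}
\kappa\ge(n+1)\{1-(1-\ell/n)^B\}\ge n(1-e^{-B\ell/n}).
\end{equation}
So $\kappa$ is about $B\ell$ when $B\ell\ll n$, and about $n$ when $B\ell\gg n$. \emph{Unanimous COnformal Testing} (UCOT) has three steps.

\begin{itemize}
\item \textbf{Weight construction}: For each $j\in\gU$, fix an arbitrary measurable \emph{weighting rule}. In run $b$ it receives $(X_i:i\in\gL_0\setminus\gC_b)$ and the group $(X_i:i\in\gC_b\cup\{j\})$, each in uniformly random order. It also receives $\gD_1$, the other test points and a random seed. It returns a weight $w^{(j)}_b(i)\in[0,\infty)$ for each member $i$ of the group. Orders and seeds are drawn afresh in each run.
\item \textbf{E-value computation}: Put $e_j=0$ if $w_b^{(j)}(j)=0$ for some $b$. Otherwise put
\begin{equation}\label{eq:evalue}
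e_j=\kappa\Bigg/\left(1+\sum_{i\in\gC}\ \max_{b:\,i\in\gC_b}\frac{w^{(j)}_b(i)}{w^{(j)}_b(j)}\right).
\end{equation}
\item \textbf{Testing procedure}: Apply e-BH \citep{wang}. That is, reject the largest set $\gR$ such that $e_j\ge m/(\alpha|\gR|)$ for all $j\in\gR$.
\end{itemize}

\begin{assump}[Null exchangeability]\label{as:exch}
Given the test labels, for each $j\in\gH_0$ the variables $(X_i:i\in\gL_0\cup\{j\})$ are exchangeable conditionally on $\gD_1$ and the other test points.
\end{assump}

\begin{The}\label{thm:valid}
Suppose Assumption~\ref{as:exch} holds. For all $\ell$, $B$ and all weighting rules:
\begin{itemize}
\item[(i)] Given the test labels, $\E[e_j]\le1$ for every $j\in\gH_0$.
\item[(ii)] Equality holds if $w_b^{(j)}(i)=w(X_i)$ for a fixed positive function $w$. Hence $\kappa$ cannot be replaced by a larger constant.
\item[(iii)] The rejection set satisfies $\FDR\le\alpha\E[|\gH_0|]/m\le\alpha$.
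\end{itemize}
\end{The}

For a fixed $w$, \eqref{eq:evalue} is the usual conformal e-value with calibration set $\gC$, except that $1+|\gC|$ is replaced by its harmonic mean. Parts (i) and (ii) say that a fixed score is least favourable. No learner can raise the expectation by training on the other hold-out sets.

\begin{Rem}[Leave-one-out e-values]
Take $\ell=1$ and let $B\to\infty$. If $w_{-i}>0$ is fitted on $\gD_0$ without $X_i$ by any deterministic symmetric algorithm, then
\[
(n+1)\Big/\Big(1+\sum_{i\in\gL_0}w_{-i}(X_i)/w_{-i}(X_j)\Big)
\]
is an e-value. This limiting case also follows from an inequality of \citet{stein} for reciprocal matrices.
\end{Rem}

\begin{Rem}[Disjoint folds fail]
Independence of the hold-out sets is essential. Let $n=2\ell$ and $m=1$, with i.i.d.\ continuous real data, and let $\gC_2$ be the complement of $\gC_1$. Join two $(\ell+1)$-subsets of the $2\ell+1$ observations if they share exactly one point. This graph is $(\ell+1)$-regular, so by Vizing's theorem some matching contains a fraction at least $1/(\ell+2)$ of its edges. Let each matched group put all its weight on the point it shares with its partner. The two observed groups form a uniformly random edge. With $\kappa=n+1$ we get $\E[e_j]\ge(2\ell+1)/(\ell+2)$, which tends to two.
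\end{Rem}

In the next two special cases, the same $B$ fits serve all $m$ hypotheses.

\subsection{Special case: black-box detectors}\label{sec:det}

A \emph{detector with $h$ spare labels}, $0\le h\le n$, is any possibly randomised map $\gA$ with three inputs: $n-h$ points presented as nulls (the \emph{labelled input}), the set $\gD_1$, and an unlabelled \emph{pool} of $m+h$ points. It flags a subset of the pool. We always present the labelled input and the pool in random order. For $h=0$, a detector is just a testing procedure that uses all three datasets, with no guarantee attached.

To run $\gA$ while hiding more than $h$ nulls, we borrow $g$ test points to fill the gap. The same points are borrowed in every run, so the risk that one of them is non-null is incurred only once. That risk affects power and not validity.

\begin{algorithm}[htbp]
\caption{UCOT for a black-box detector}\label{alg:main}
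\begin{algorithmic}[1]
\REQUIRE Data $\gD_0,\gD_1,\gD_u$; level $\alpha$; detector $\gA$ with $h$ spare labels; integers $B\ge1$ and $0\le g\le m$ with $1\le\ell:=h+g\le n$.
\STATE \textbf{Repeated runs}: let $\gG$ be the first $g$ test indices. For $b=1,\dots,B$, run $\gA$ with labelled input $(\gL_0\setminus\gC_b)\cup\gG$ and pool $\gC_b\cup(\gU\setminus\gG)$. Let $\gF_b$ be the flagged set.
\STATE \textbf{Counting}: put $\gI=\gU\cap\bigcap_b\gF_b$ and $N=|\bigcup_b(\gF_b\cap\gC_b)|$.
\STATE \textbf{Testing procedure}: put $\gR=\gI$ with probability
\[
\min\left\{1,\ \frac{\alpha\kappa|\gI|}{m(1+N)}\right\},
\]
and $\gR=\emptyset$ otherwise.
\ENSURE Rejection set $\gR$.
\end{algorithmic}
\end{algorithm}

The last step reports $\gI$ whenever \eqref{eq:check} holds, and otherwise randomises in the manner of \citet{xu}. Reporting nothing when \eqref{eq:check} fails can only lower the FDR.

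\begin{Cor}\label{cor:det}
Suppose Assumption~\ref{as:exch} holds. For every detector, Algorithm~\ref{alg:main} satisfies $\FDR\le\alpha\E[|\gH_0|]/m$.
\end{Cor}

\subsection{Special case: scores with BH thresholds}\label{sec:score}

Suppose the learner returns scores and no threshold. In run $b$, give it the labelled input $\gL_0\setminus\gC_b$ and the pool $\gC_b\cup\gU$, both in random order, together with $\gD_1$. It returns a score $s_{b,u}$ for every $u\in\gL_0\cup\gU$. It may score its labelled input in any way, for instance in-sample or by inner cross-validation. Let $\tau_b$ be the smallest $t$ among these scores such that
\begin{equation}\label{eq:tau}
m\big(1+|\{i\in\gL_0:s_{b,i}\ge t\}|\big)\le\alpha\kappa\,|\{j\in\gU:s_{b,j}\ge t\}|,
\end{equation}
with $\tau_b=\infty$ if there is none. This is the conformal BH threshold at level $\alpha\kappa/(n+1)$, computed as if all $n$ nulls were fresh. On its own it has no guarantee. Put $\gF_b=\{u\in\gC_b\cup\gU:s_{b,u}\ge\tau_b\}$.

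\begin{Cor}\label{cor:score}
Suppose Assumption~\ref{as:exch} holds. For every learner, steps 2 and 3 of Algorithm~\ref{alg:main} applied to these sets satisfy $\FDR\le\alpha\E[|\gH_0|]/m$.
\end{Cor}

\section{Attaining full data efficiency}\label{sec:power}

\subsection{Comparison with the oracle BH procedure}

Consider an oracle that is given a score $S^*$, such as the true likelihood ratio, and calibrates it on all of $\gD_0$. Let $\gR^*\subseteq\gU$ and $\gN^*\subseteq\gL_0$ be the points at or above the threshold defined by \eqref{eq:tau} for the scores $S^*(X_u)$. The errors of one uncorrected run relative to this oracle are
\[
\Delta_1=\E\frac{|\gR^*\setminus\gF_1|}{1\vee|\gR^*|},\qquad
\Delta_0=\E\frac{|(\gF_1\cap\gC_1)\setminus\gN^*|}{1+|\gN^*|}.
\]

\begin{The}\label{thm:oracle}
For every learner and every distribution, the procedure of Section~\ref{sec:score} satisfies
\[
\E\frac{|\gR^*\setminus\gR|}{1\vee|\gR^*|}\le B(2\Delta_1+\Delta_0).
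\]
\end{The}

For example, take $\ell=\lceil\varepsilon n\rceil$ and $B=\lceil\varepsilon^{-1}\log(1/\varepsilon)\rceil$. Each run trains on $\lfloor(1-\varepsilon)n\rfloor$ labelled nulls. By \eqref{eq:kappalb}, the oracle uses all $n$ nulls at a level of at least $(1-\varepsilon)\alpha$. If $\Delta_0,\Delta_1\to0$, then UCOT keeps all but a vanishing fraction of the oracle's discoveries. The learner never sees a non-null labelled as null, so it need not be robust to contamination.

\subsection{Power without extra null data}

From now on, power is evaluated under \emph{two-group distributions}. The labelled nulls are i.i.d.\ from $P_0$. The test pairs are i.i.d.\ with $\Pr(Y_j=1)=\pi$ and $X_j\mid Y_j\sim P_{Y_j}$. The three datasets are independent. The \emph{nominal run} of a detector takes the first $n-h$ labelled nulls as its labelled input, and the other $h$ together with the test points as its pool.

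A \emph{target} is a measurable set $A\subseteq\gX\times\{0,1\}$. We write $u\in A$ for $(X_u,Y_u)\in A$. Put $\gU_A=\{j\in\gU:j\in A\}$, and assume $q:=\Pr(j\in A)>0$ for $j\in\gU$.

\begin{Def}[Detector errors]\label{def:err}
A detector has errors $(\delta,\varphi)$ relative to $A$ if, in its nominal run, every test point $j$ and every pool point $u$ satisfy
\[
\Pr(j\text{ is not flagged}\mid j\in A)\le\delta,\qquad
\Pr(Y_u=0,\ u\notin A,\ u\text{ is flagged})\le q\varphi .
\]
If no target is named, we take $A=\gX\times\{1\}$.
\end{Def}

For this default target, $q=\pi$ and $\delta$ bounds the miss rate. The number $\varphi$ bounds the expected number of false discoveries divided by the expected number of non-nulls.

\begin{The}\label{thm:power}
Suppose the detector has errors $(\delta,\varphi)$ relative to $A$, and let $N_A=|\{i\in\gC:i\in A\}|$. Algorithm~\ref{alg:main} satisfies
\[
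\E\frac{|\gR\cap\gU_A|}{1\vee|\gU_A|}\ \ge\ \E\min\left\{1,\frac{\alpha q\kappa}{1+N_A}\right\}-\eta\min\{1,\alpha q\kappa\},
\]
where
\[
\eta=\pi g+2g/m+2B\delta+B\ell q\varphi+(qm)^{-1/2}.
\]
For the default target this reads $\Pow\ge(1-\eta)\min\{1,\alpha\pi\kappa\}$.
\end{The}

When $P_0$ and $P_1$ overlap, take $A=A_0\times\{0,1\}$ for an oracle rejection region $A_0$. Then $\delta$ and $\varphi$ measure only the error in learning $A_0$. The first term of the bound is what one would get by knowing $A_0$ and using $\gC$ as a fresh calibration set.

\begin{Exa}[A detector that needs every null]
Let $P_0$ be a nondegenerate Gaussian on an unknown $n$-dimensional subspace of $\mathbb R^{n+1}$, and let $P_1$ have a density. Flag the points outside the span of the labelled input. With $h=0$ this detector has $\delta=\varphi=0$. After any split it flags every test point, and after a non-null is added to its $n$ nulls it flags none. Algorithm~\ref{alg:main} nevertheless has power close to one if $\alpha\pi n\ge1$, $\pi g$ is small, and $\alpha\pi Bg$ and $\pi m$ are large.
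\end{Exa}

\section{The limits of data reuse}\label{sec:limits}

Call a possibly randomised procedure \emph{valid} if $\FDR\le\alpha$ under every two-group distribution on $\gX$, with any non-null proportion, zero included. This is weaker than validity under exchangeability. The lower bounds below therefore apply to split methods, to full conformal methods and to every instance of ECOT.

\subsection{The price in null data}

A \emph{model} $\gM$ is a family of two-group distributions on a common space, all with non-null proportion $\pi$. It may or may not provide $\gD_1$. Fix $n,m,h,\alpha,\pi,\delta$ and $\varphi$. Call $\gM$ \emph{learnable} if one detector with $h$ spare labels has errors $(\delta,\varphi)$ under every member of $\gM$. The power that can always be kept when distribution-free validity is imposed is
\[
\mathsf P=\inf_{\gM\text{ learnable}}\ \sup_{\gR\text{ valid}}\ \inf_{P\in\gM}\ \Pow_P(\gR).
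\]
The procedure in this definition may be tailored to $\gM$, and need not use the detector.

\begin{The}\label{thm:law}
Let $0<\pi\le1/4$, $0<\delta\le1/8$, $\pi m\ge64$ and $0\le h\le1/(\alpha\pi)\le n$. Put
\[
x=\frac{\alpha(1+\pi h)}{\delta}.
\]
\begin{itemize}
\item[(i)] For every $\varphi\ge0$, we have $\mathsf P\le4x+2\pi$.
\item[(ii)] If $\varphi\le\alpha/18$, then $\mathsf P\ge10^{-3}\min\{1,x\}$.
\item[(iii)] For every $\varepsilon\in[\pi,1/e]$, with $L=\log(1/\varepsilon)$,
\[
\mathsf P\ge1-2\varepsilon-\frac{8L}{\varepsilon x}-\frac{(L+2)\varphi}{\alpha}-\frac{2}{\sqrt{\pi m}} .
\]
\end{itemize}
Algorithm~\ref{alg:main} attains the bounds in (ii) and (iii). In (iii) it uses $B\le4L/\{\varepsilon\alpha(1+\pi h)\}$ runs.
\end{The}

The condition $n\ge1/(\alpha\pi)$ is what conformal BH needs even for a known score. The condition $h\le1/(\alpha\pi)$ only excludes cases where splitting already works. If $\pi\le\alpha$ and $\varphi\le\alpha/18$, parts (i) and (ii) give $\mathsf P\asymp\min\{1,x\}$ with absolute constants. Parts (i) and (iii) give a threshold.

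\begin{Cor}\label{cor:threshold}
Consider any sequence of parameters as in Theorem~\ref{thm:law} with $\pi\to0$, $\pi m\to\infty$ and $\varphi/\alpha\to0$. Then
\[
\mathsf P\to1\ \text{ if }\ \frac{\delta}{\alpha(1+\pi h)}\to0,
\qquad
\mathsf P\to0\ \text{ if }\ \frac{\delta}{\alpha(1+\pi h)}\to\infty .
\]
\end{Cor}

The case $h=0$ answers the question of Section~\ref{sec:intro}. Any procedure whose errors are $o(\alpha)$, in any model, can be given exact distribution-free FDR control with the same data and asymptotically full power. For fixed $\alpha$ this covers every procedure whose errors tend to zero.

Now let $\alpha\ll\delta\ll1$ and $h=0$. In the model used to prove part (i), a detector makes no false discoveries and has power tending to one. An analyst with a second sample of $n$ nulls keeps this power with a valid split procedure, by Theorem~\ref{thm:power} with $B=1$ and $g=0$. With one sample, every valid procedure has worst-case power tending to zero. No permutation scheme can therefore deliver full data efficiency in general. The model is a familiar one: the features are independent bits, and a point is non-null if one of a few unknown features is on.

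\subsection{The price in model fits}

A \emph{$B$-call procedure} is given a detector with $h$ spare labels as a black box. It may inspect all the data, randomise and compute without limit. It may call the detector at most $B$ times, adaptively. Each call names $n-h$ of the $n+m$ observations as the labelled input and returns the flags of the others. The procedure is valid if it is valid for every detector. Algorithm~\ref{alg:main} is an example.

\begin{The}\label{thm:calls}
Let $0<\pi\le1/4$, $0\le h\le n$, $m\ge1$ and $B\ge1$. There is a finite space $\gX$ with the following property. For every valid $B$-call procedure, there are a two-group distribution with non-null proportion $\pi$ and a detector with errors $(0,0)$ for which
\[
\Pow\le18\,B\alpha(1+\pi h)+\pi .
\]
\end{The}

Even with an error-free detector, power $1/2$ thus requires $B\ge1/\{72\alpha(1+\pi h)\}$. This matches Theorem~\ref{thm:law}(iii) up to a factor that depends only on $\varepsilon$.

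\section{Concluding remarks}\label{sec:conc}

Three questions remain. First, Theorems~\ref{thm:law} and~\ref{thm:calls} are sharp in order only, and the exact limit of $\mathsf P$ as a function of $x$ is unknown. Second, the lower bounds are worst-case statements, proved in models without labelled non-nulls. A given model may allow more reuse, and a model-by-model characterisation would be valuable. Third, unanimity discards points near an unstable decision boundary. For learners that tolerate contamination, symmetric training may do better at moderate sample sizes. We have not compared the two numerically.

\appendix
\numberwithin{equation}{section}

\section{Technical details}\label{sec:proofs}

\subsection{Auxiliary lemmas}

\begin{Lem}[Unanimity inequality]\label{lem:unan}
Let $S$ be a uniform $(\ell+1)$-subset of $\{0,\dots,n\}$. Consider any randomised rule that, given $S$, chooses at most one element of $S$. Put $\phi_t=\Pr(t\text{ is chosen}\mid t\in S)$ and $\psi_r=\binom{n-r}{\ell}/\binom n\ell$. Then
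\[
\sum_{t=0}^n\phi_t^B\le\sum_{r=0}^n\psi_r^B=\frac{n+1}{\kappa}\le\frac1{1-(1-\ell/n)^B}.
\]
\end{Lem}

\begin{proof}
Relabel so that $\phi_0\ge\dots\ge\phi_n$. For $T=\{0,\dots,s\}$,
\[
\frac{\ell+1}{n+1}\sum_{t\in T}\phi_t=\Pr(\text{an element of $T$ is chosen})\le\Pr(S\cap T\ne\emptyset).
\]
The rule that chooses $\min S$ attains equality for every $s$, and its probabilities are the $\psi_r$. Hence all partial sums of $\phi_r-\psi_r$ are nonpositive. By convexity,
\[
\sum_r(\phi_r^B-\psi_r^B)\le\sum_rB\phi_r^{B-1}(\phi_r-\psi_r).
\]
The coefficients $B\phi_r^{B-1}$ are nonnegative and nonincreasing, so summation by parts shows that the right side is nonpositive.

Next, draw $t$ uniformly. Given $t$, draw $S_1,\dots,S_B$ independently and uniformly among the $(\ell+1)$-sets containing $t$, and let $W$ be their union. Then $\sum_r\psi_r^B=(n+1)\Pr(t=\min W)$. The law of $(t,W)$ is invariant under permutations, so $t$ is uniform on $W$ given $W$. Also $|W|$ has the law of $1+|\gC|$. Thus $\Pr(t=\min W)=1/\kappa$.

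Finally, $\psi_r=\prod_{i<r}\{1-\ell/(n-i)\}_+\le(1-\ell/n)^r$. Summing the geometric series gives the last bound.
\end{proof}

\begin{Lem}\label{lem:share}
For any $\gR\subseteq\gU$ and $\gO\subseteq\gH_1$,
\[
\frac{|\gR\cap\gH_1|}{1\vee|\gH_1|}\le\frac{|\gH_1\setminus\gO|}{1\vee|\gH_1|}+\frac{|\gR\cap\gO|}{1\vee|\gR|}+\FDP .
\]
\end{Lem}

\begin{proof}
Put $T=|\gR\cap\gH_1|$ and $T'=|\gR\cap\gO|\le T$. We may assume $T\ge1$. Then $T\le|\gH_1\setminus\gO|+T'$ and
\[
\frac{T'}{|\gH_1|}\le\frac{T'}T=\frac{T'}{|\gR|}+\frac{T'}{T}\,\FDP\le\frac{T'}{|\gR|}+\FDP. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:valid}}

\paragraph{(i) Validity of the e-value.}
Condition on the test labels and fix $j\in\gH_0$. Condition also on $\gD_1$ and the other test points. Identify $\gL_0\cup\{j\}$ with $\{0,\dots,n\}$. For a vector $z$ of $n+1$ covariates, let $f(z)$ be the expectation of $e_j$ over the hold-out sets, orders and seeds when the data equal $z$. Let $z^t$ be $z$ with coordinates $t$ and $j$ swapped. By exchangeability, it is enough to show that for every $z$,
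\begin{equation}\label{eq:orbit}
\sum_{t=0}^nf(z^t)\le n+1 .
\end{equation}

Fix $z$, and name each point by its index in $z$. For an $(\ell+1)$-set $S$, let $\mu_S$ be the law of the weights $(w(i):i\in S)$ returned when the group is $(z_i:i\in S)$ and the other $n-\ell$ points form the first input. Both inputs are randomly ordered, so $\mu_S$ does not depend on which member of $S$ is in the test position. On the data $z^t$, the pairs $(S_b,w_b)$ of groups and weights are i.i.d. Here $S_b$ is uniform among the $(\ell+1)$-sets containing $t$, and $w_b\sim\mu_{S_b}$.

Let $\xi_0,\dots,\xi_n$ be independent standard exponential variables, shared by all runs. Say that $t\in S$ \emph{wins} $(S,w)$ if $w(t)>0$ and
\[
\xi_i>\xi_t\,w(i)/w(t)\quad\text{for all }i\in S\setminus\{t\}.
\]
At most one element wins.

Fix $(S_b,w_b)_{b\le B}$. If some $w_b(t)$ is zero, then $t$ does not win every run, and $e_j=0$. Otherwise put $r_i=\max_{b:\,i\in S_b}w_b(i)/w_b(t)$ for $i\ne t$, with $r_i=0$ if $i$ is in no group. Then $t$ wins every run exactly when $\xi_i>r_i\xi_t$ for all $i\ne t$. This has probability
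\[
\int_0^\infty e^{-s}\prod_{i\ne t}e^{-r_is}\,ds=\frac1{1+\sum_{i\ne t}r_i}=\frac{e_j}{\kappa}.
\]
Therefore $f(z^t)=\kappa\Pr(t\text{ wins every run})$.

Now condition on $\xi$ instead. Drawing $w\sim\mu_S$ and choosing the winner is a rule as in Lemma~\ref{lem:unan}, and it is the same rule for all $t$. Let $\phi_t(\xi)$ be its probabilities. The runs are independent given $\xi$, so
\[
\sum_tf(z^t)=\kappa\,\E\sum_t\phi_t(\xi)^B\le n+1 .
\]
This proves \eqref{eq:orbit}.

\paragraph{(ii) Equality for a fixed score.}
In this case $e_j=\kappa\,w(X_j)/\sum_{i\in\gC\cup\{j\}}w(X_i)$. Exchangeability gives $\E[e_j\mid\gC]=\kappa/(1+|\gC|)$, which has mean one.

\paragraph{(iii) FDR control.}
By the definition of e-BH, $\I\{j\in\gR\}/(1\vee|\gR|)\le\alpha e_j/m$. Sum over $j\in\gH_0$ and apply (i). \qed

\subsection{Proofs of Corollaries~\ref{cor:det} and~\ref{cor:score}}

Put $\tilde e_j=\kappa\,\I\{j\in\gI\}/(1+N)$. Averaging over the randomisation in step 3 gives
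\[
\FDR\le\frac\alpha m\,\E\sum_{j\in\gH_0}\tilde e_j .
\]
For $j\in\gG$ we have $\tilde e_j=0$. By Theorem~\ref{thm:valid}(i), it remains to show that for each other $j$, given the data, $\tilde e_j$ has the law of \eqref{eq:evalue} for some weighting rule.

For Corollary~\ref{cor:det}, the rule adds the points of $\gG$ to its first input, and adds the test points outside $\gG\cup\{j\}$ to the group. It shuffles both lists, runs $\gA$, and returns the indicators of the flags on the group. These have the law of $(\I\{i\in\gF_b\}:i\in\gC_b\cup\{j\})$. For such weights \eqref{eq:evalue} equals $\tilde e_j$.

For Corollary~\ref{cor:score}, the rule obtains the scores in the same way, with $\gG=\emptyset$. It finds the smallest score $t=\tau_b^{(j)}$ such that
\[
m\,|\{i\in\gL_0\cup\{j\}:s_{b,i}\ge t\}|\le\alpha\kappa\big(1+|\{j'\in\gU\setminus\{j\}:s_{b,j'}\ge t\}|\big),
\]
or $\tau_b^{(j)}=\infty$ if there is none. It returns the weights $\I\{s_{b,i}\ge\tau_b^{(j)}\}$. None of this requires knowing which member of the group is $j$. For $t\le s_{b,j}$ the displayed condition is the same as \eqref{eq:tau}. Hence $s_{b,j}\ge\tau_b$ if and only if $s_{b,j}\ge\tau_b^{(j)}$, and in that case the two thresholds are equal. Again \eqref{eq:evalue} equals $\tilde e_j$. \qed

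\subsection{Proof of Theorem~\ref{thm:oracle}}

Condition on the data and the runs, and suppose $\gR^*\ne\emptyset$. Then $m(1+|\gN^*|)\le\alpha\kappa|\gR^*|$. Put
\[
t=\frac{|\gI\cap\gR^*|}{|\gR^*|},\qquad v=\sum_b\frac{|(\gF_b\cap\gC_b)\setminus\gN^*|}{1+|\gN^*|}.
\]
We have $|\gI|\ge t|\gR^*|$ and $1+N\le(1+v)(1+|\gN^*|)$. So $\gI$ is reported with probability at least $t/(1+v)$. The expected fraction of $\gR^*$ that is lost is then at most
\[
1-\frac{t^2}{1+v}\le2(1-t)+v\le2\sum_b\frac{|\gR^*\setminus\gF_b|}{|\gR^*|}+v .
\]
The runs are identically distributed given the data, so taking expectations proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:power}}

Let $\gK$ be the event that all points of $\gG$ are null, so that $\Pr(\gK^c)\le\pi g$. Given $\gK$, the points indexed by $\gL_0\cup\gG$ are i.i.d.\ from $P_0$ and independent of the remaining data. Fix $\gC_b$. There is a permutation of $\gL_0\cup\gG$ that carries the labelled input of run $b$ to the first $n-h$ labelled indices, and carries $\gC_b$ to the other $h$ labelled indices together with $\gG$. Hence, given $\gK$, run $b$ is distributed as the nominal run up to this relabelling, which fixes $\gU\setminus\gG$.

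Let $D=|\gU_A\setminus\gI|$, and let $N'$ count the points of $\bigcup_b(\gF_b\cap\gC_b)$ that are not in $A$. A point counted by $D$ lies in $\gG$ or is missed in some run. Definition~\ref{def:err} therefore gives
\begin{equation}\label{eq:DN}
\E[\I_\gK D]\le gq+Bmq\delta,\qquad \E[\I_\gK N']\le B\ell q\varphi .
\end{equation}

Put $k=|\gU_A|$ and
\[
t=\frac{k-D}{\max\{k,qm\}}\in[0,1],\qquad W=\min\left\{1,\frac{\alpha q\kappa}{1+N_A}\right\}.
\]
We have $|\gI\cap\gU_A|/(1\vee k)\ge t$ and $|\gI|\ge tqm$. If $N'=0$, then $N\le N_A$, so $\gI$ is reported with probability at least $tW$. With $Z=t^2\,\I_\gK\,\I\{N'=0\}$, it follows that
\[
\E\frac{|\gR\cap\gU_A|}{1\vee k}\ge\E[WZ]\ge\E[W]-\min\{1,\alpha q\kappa\}\,\E[1-Z].
\]
Moreover,
\[
1-Z\le\I_{\gK^c}+\I_\gK\{N'+2(1-t)\},\qquad 1-t\le\Big(1-\frac k{qm}\Big)_++\frac D{qm}.
\]
Since $k$ is binomial with mean $qm$, we have $\E(1-k/(qm))_+=\E|k-qm|/(2qm)\le1/(2\sqrt{qm})$. Together with \eqref{eq:DN}, this gives $\E[1-Z]\le\eta$. For the default target $N_A=0$ and $q=\pi$. \qed

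\subsection{A family of hard distributions}\label{sec:hard}

Both lower bounds use the following family, with no $\gD_1$. Put $\lambda=-\log(1-\pi)$, $d=\max\{1,\lceil\lambda h\rceil\}$, and define $p$ by $(1-p)^d=1-\pi$. For $\pi\le1/4$,
\begin{equation}\label{eq:dp}
p\le\pi,\qquad (1-p)^h\ge1/e,\qquad d\le1+1.16\,\pi h .
\end{equation}

Let $\gX=\{0,1\}^{d\times M}$, with $M$ chosen later. A point has $d$ blocks of $M$ features. Under the law $Q$, all features are independent and each is on with probability $p$. For $\theta\in\{1,\dots,M\}^d$, call $(a,\theta_a)$ the \emph{true feature} of block $a$. A point is non-null if at least one true feature is on. Under $P_\theta$, the test points are drawn from $Q$, and the labelled nulls are drawn from $Q$ conditioned on being null. The non-null proportion is $\pi$. Given the first true feature that is on, the later ones are still independent. Hence
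\begin{equation}\label{eq:two}
P_\theta(\text{at least two true features of $X_j$ are on}\mid Y_j=1)\le\pi .
\end{equation}

Call a feature \emph{absent} from a set of points if it is off in all of them. Fix a block $a$ and the coordinates $\theta_{-a}$ of the other blocks. Write $P_c$ and $\E_c$ for the law and expectation when $\theta_a=c$. Let $P_\circ$ be the two-group distribution built in the same way from the true features of the other blocks only. It does not depend on $c$, and it is a global null if $d=1$. The observed data under $P_c$ have the law of the observed data under $P_\circ$, conditioned on $(a,c)$ being absent from $\gD_0$. So every nonnegative function $V$ of the observed data and independent randomness satisfies
\begin{equation}\label{eq:com}
\E_\circ\big[V\,\I\{(a,c)\text{ is absent from }\gD_0\}\big]=(1-p)^n\,\E_c[V].
\end{equation}
Finally, let $\gU_a$ be the set of test points in which the true features of all blocks other than $a$ are off. Under $P_\circ$, these are exactly the null test points.

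\subsection{Proof of Theorem~\ref{thm:law}}

\paragraph{(i) Impossibility.}
Take $M=\lfloor\delta(1-p)^{-(n-h)}\rfloor+1$ and let $\gM$ consist of all $P_\theta$. By \eqref{eq:dp},
\begin{equation}\label{eq:M}
(M-1)(1-p)^{n-h}\le\delta,\qquad M(1-p)^n\ge\delta/e .
\end{equation}

The detector is a cautious form of the elimination algorithm \citep{valiant}. In each block where exactly one feature is absent from the labelled input, it flags the points in which that feature is on. In the nominal run the true feature is always absent, so no null is flagged. A non-null whose true feature in block $a$ is on can be missed only if another feature of block $a$ is absent. By \eqref{eq:M} this has probability at most $\delta$. So the errors are $(\delta,0)$, and $\gM$ is learnable.

Let $\gR$ be any valid procedure. Fix $a$ and $\theta_{-a}$. Let $\gO_{a,c}$ be the set of $j\in\gU_a$ such that $(a,c)$ is the unique feature of block $a$ that is both on in $X_j$ and absent from $\gD_0$. These sets are disjoint as $c$ varies, and they consist of nulls under $P_\circ$. Also $\gO_{a,c}$ is empty unless $(a,c)$ is absent from $\gD_0$. Validity under $P_\circ$ and \eqref{eq:com} give
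\[
\alpha\ge\sum_{c=1}^M\E_\circ\frac{|\gR\cap\gO_{a,c}|}{1\vee|\gR|}
=(1-p)^n\sum_{c=1}^M\E_c\frac{|\gR\cap\gO_{a,c}|}{1\vee|\gR|}.
\]
Average over $\theta_{-a}$, sum over $a$, and use \eqref{eq:M}. With $\gO=\bigcup_a\gO_{a,\theta_a}$, we get
\[
M^{-d}\sum_\theta\E_\theta\frac{|\gR\cap\gO|}{1\vee|\gR|}\le\frac{e\alpha d}{\delta}.
\]

Under $P_\theta$ we have $\gO\subseteq\gH_1$. A non-null outside $\gO$ is of one of two kinds. Either two of its true features are on, or exactly one is on, in block $a$ say, and another feature of block $a$ is on and absent from $\gD_0$. Given the test labels, the first case has probability at most $\pi$ by \eqref{eq:two}. The second has probability at most $(M-1)p(1-p)^n\le\delta p\le\pi$. Thus $\E_\theta[|\gH_1\setminus\gO|/(1\vee|\gH_1|)]\le2\pi$. Lemma~\ref{lem:share} and \eqref{eq:dp} now yield
\[
M^{-d}\sum_\theta\Pow_{P_\theta}(\gR)\le2\pi+\frac{e\alpha d}\delta+\alpha\le2\pi+\frac{4\alpha(1+\pi h)}{\delta}.
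\]

\paragraph{Tuning for (ii) and (iii).}
Take any learnable model, and run Algorithm~\ref{alg:main} with its detector. For $\varepsilon\in[\pi,1/e]$, put $g=\min\{\lfloor\varepsilon/\pi\rfloor,n-h\}$ and $\ell=h+g$. Then $g\le m$, $1\le\ell\le n$, and
\begin{equation}\label{eq:ell}
\pi g\le\varepsilon,\qquad \frac\varepsilon2(1+\pi h)\le\pi\ell\le\frac1\alpha+\varepsilon .
\end{equation}
The lower bound on $\pi\ell$ follows from $\lfloor\varepsilon/\pi\rfloor\ge\varepsilon/(2\pi)$ if $\ell<n$, and from $\pi n\ge1/\alpha\ge(1+\pi h)/2$ if $\ell=n$. Put $y=\alpha\pi B\ell$ and $\nu=\alpha\pi n\ge1$. The function $\nu(1-e^{-y/\nu})$ is increasing in $\nu$, so \eqref{eq:kappalb} gives $\alpha\pi\kappa\ge1-e^{-y}$. By Theorem~\ref{thm:power},
\begin{equation}\label{eq:py}
\Pow\ge(1-e^{-y})(1-\eta)_+ .
\end{equation}

\paragraph{(ii) The linear regime.}
Take $\varepsilon=1/4$ and $B=\min\{\lfloor1/(8\delta)\rfloor,\lceil1/(\alpha\pi\ell)\rceil\}$. Then $2B\delta\le1/4$ and $B\ell\pi\varphi\le(1/\alpha+\pi\ell)\varphi\le9\varphi/(4\alpha)\le1/8$. Using $\pi m\ge64$,
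\[
\eta\le\tfrac14+\tfrac1{128}+\tfrac14+\tfrac18+\tfrac18<0.76 .
\]
Since $\lfloor1/(8\delta)\rfloor\ge1/(16\delta)$, \eqref{eq:ell} gives $y\ge\min\{1,x/128\}$. As $1-e^{-y}\ge0.63\min\{1,y\}$, the bound \eqref{eq:py} is at least $10^{-3}\min\{1,x\}$.

\paragraph{(iii) The high-power regime.}
Take $B=\lceil L/(\alpha\pi\ell)\rceil$, so that $e^{-y}\le\varepsilon$. By \eqref{eq:ell} and $\alpha(1+\pi h)\le2$,
\[
B\le1+\frac{2L}{\varepsilon\alpha(1+\pi h)}\le\frac{4L}{\varepsilon\alpha(1+\pi h)} .
\]
Hence $2B\delta\le8L/(\varepsilon x)$. Also $B\ell\pi\le L/\alpha+\pi\ell\le(L+2)/\alpha$ and $2g/m\le(\pi m)^{-1/2}$. Substituting in \eqref{eq:py} proves (iii). \qed

\medskip
Corollary~\ref{cor:threshold} follows from (i), and from (iii) by fixing $\varepsilon$, passing to the limit and then letting $\varepsilon\downarrow0$.

\subsection{Proof of Theorem~\ref{thm:calls}}

We use the family of Section~\ref{sec:hard} and let $M\to\infty$ with all other parameters fixed. Define a detector $\gA_\theta$ as follows. If all true features are absent from the labelled input, it flags the points in which a true feature is on. Otherwise it flags nothing. Its errors under $P_\theta$ are $(0,0)$.

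Fix a valid $B$-call procedure, a block $a$ and $\theta_{-a}$. Write $\gA_c$ for $\gA_\theta$ with $\theta_a=c$. Let $\gR_c$ be the output of the procedure when it is given $\gA_c$. This output and the labelled inputs submitted along the way are functions of the data and the procedure's seed. Put
\[
\gO_{a,c}=\{j\in\gU_a:(a,c)\text{ is on in }X_j\},\qquad V_c=\frac{|\gR_c\cap\gO_{a,c}|}{1\vee|\gR_c|}.
\]

\paragraph{A detector that imitates $\gA_c$.}
Put $\rho=(1-p)^{n-h}$, $s=(B+1)\rho$ and $J=\max\{1,\lfloor1/s\rfloor\}$. With the convention $0^0=1$,
\begin{equation}\label{eq:J}
J(1-s)_+^{J-1}\ge\frac1{es}.
\end{equation}
This is clear if $s>1$. Otherwise $s\in(1/(J+1),1/J]$. On that interval $Js(1-s)^{J-1}$ is increasing in $s$, so it is at least $\{J/(J+1)\}^J\ge1/e$.

Draw $c_1,\dots,c_J$ independently and uniformly from $\{1,\dots,M\}$. Define $\gA_\circ$ as follows. If there is exactly one $r$ such that $(a,c_r)$ is absent from the labelled input, it answers as $\gA_{c_r}$. Otherwise it flags nothing.

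Let $E_r$ be the event that both of the following hold:
\begin{itemize}
\item[(a)] $(a,c_r)$ is absent from $\gD_0$;
\item[(b)] no $(a,c_{r'})$ with $r'\ne r$ is absent from $\gD_0$, or from any labelled input that the procedure submits when it is given $\gA_{c_r}$.
\end{itemize}
The events $E_r$ are disjoint. On $E_r$, the detectors $\gA_\circ$ and $\gA_{c_r}$ answer each of those calls identically. Indeed, if $(a,c_r)$ is absent from the labelled input, it is the only absent feature on the list. If it is not absent, both detectors flag nothing. By induction on the calls, the procedure given $\gA_\circ$ outputs $\gR_{c_r}$ on $E_r$. Validity for $\gA_\circ$ under $P_\circ$, averaged over the list, therefore gives
\begin{equation}\label{eq:Er}
\alpha\ge\sum_{r=1}^J\E_\circ[\I_{E_r}V_{c_r}].
\end{equation}

\paragraph{The probability of successful imitation.}
Let $\hat\rho$ be the maximum, over all sets of $n-h$ observations, of the fraction of features of block $a$ absent from that set. Given the data, the seed and $c_r$, the other list entries are independent and uniform. So (b) has conditional probability at least $\{1-(B+1)\hat\rho\}_+^{J-1}$. By \eqref{eq:com} and \eqref{eq:Er},
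\[
\alpha\ge J(1-p)^n\,\frac1M\sum_{c=1}^M\E_c\Big[V_c\,\{1-(B+1)\hat\rho\}_+^{J-1}\Big].
\]
Under $P_c$, the other $M-1$ features of block $a$ are independent, and each is absent from a given set of $n-h$ observations with probability $\rho$. The number of such sets does not depend on $M$. Hence $\hat\rho\to\rho$ in probability. The law of $\hat\rho$ depends neither on $\theta$ nor on the procedure. Since $0\le V_c\le1$, \eqref{eq:J} and \eqref{eq:dp} give
\[
\frac1M\sum_c\E_c[V_c]\le\frac{e\alpha s}{(1-p)^n}+o(1)\le e^2\alpha(B+1)+o(1),
\]
uniformly over procedures, $a$ and $\theta_{-a}$.

\paragraph{The power bound.}
Apply Lemma~\ref{lem:share} with $\gO=\bigcup_a\gO_{a,\theta_a}$, and use \eqref{eq:two}. The power under $P_\theta$ with the detector $\gA_\theta$, averaged over $\theta$, is at most
\[
\pi+e^2\alpha(B+1)d+\alpha+o(1)\le\pi+17.2\,B\alpha(1+\pi h)+o(1),
\]
where we used $B+1\le2B$ and \eqref{eq:dp}. Taking $M$ large completes the proof. \qed

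\end{document}
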